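\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ch}{\mathcal{H}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\cg}{\mathcal{G}}
\newcommand{\ci}{\mathcal{I}}
\newcommand{\cn}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ct}{\mathcal{T}}
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\sgn}{sgn}

\title{\bf SPDEs with coloured noise and random coefficients:\\
Sharp conditions for existence and continuity}
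\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract:} We consider parabolic stochastic partial differential equations on $\R^d$ in non-divergence form, with predictable coefficients, Lipschitz nonlinearities and a Gaussian noise that is white in time and has spectral measure $\mu$ in space. For $\alpha\in(1,2]$, we prove that the equation has a random field solution for all coefficients of class $\cc^\alpha$ in space if and only if
$\int_1^\infty R^{-\alpha}\mu(|\xi|\le R)^{1/2}dR<\infty$.
Dalang's condition yields a function-valued solution for $C^{1,1}$ coefficients, but it does not yield a random field, even for coefficients that do not depend on $x$. We also show that the Dudley--Fernique condition is necessary and sufficient for continuity of the trajectories, and we find their optimal modulus of continuity in the H\"older range.

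\section{Introduction}

This article is about the equation
\begin{equation}\label{eq}
du=\big[Lu+f(t,x,u)\big]dt+h(t,x,u)F(dt,x),\qquad u(0)=u_0,
\end{equation}
on $[0,T]\times\R^d$. Here $Lu=a^{ij}(t,x)u_{x^ix^j}+b^i(t,x)u_{x^i}$ is uniformly elliptic, $f$ and $h$ are Lipschitz in $u$, and $F$ is a Gaussian noise, white in time, whose spatial covariance has spectral measure $\mu$.

For deterministic $L$, the theory of martingale measures (\cite{W}, \cite{D}) produces a random field solution under Dalang's condition $\int(1+|\xi|^2)^{-1}\mu(d\xi)<\infty$. The trajectories are H\"older continuous under the reinforced condition
\begin{equation}\label{eta}
\int_{\R^d}\frac{\mu(d\xi)}{(1+|\xi|^2)^{\eta}}<\infty\quad\text{for some }\eta<1.
\end{equation}
See \cite{SS} for the heat equation, \cite{DS} for variable coefficients, and \cite{KS} for the necessity of (\ref{eta}). Under Dalang's condition alone, the solution can be unbounded on every open set (\cite{CHKK}).

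If $L$ is random, its fundamental solution anticipates the noise, and the mild formulation is no longer an It\^o integral equation (\cite{ALN}, \cite{PV}). Krylov's $L_p$-theory \cite{K} avoids this difficulty. Using it, Ferrante and Sanz-Sol\'e \cite[Theorem 6]{FS} solved (\ref{eq}) under (\ref{eta}), with $\eta\in(\frac12,1)$, $a\in\cc^\alpha$, $\alpha\in(\frac32,2)$, and $b$ Lipschitz in $x$. They obtained every H\"older exponent below $\frac{1-\eta}2$ in time and below $1-\eta$ in space. Choi and Han \cite{CH} treated $C^2$ coefficients and superlinear $h$, under conditions on the covariance that imply (\ref{eta}). Further developments of the Sobolev space approach are in \cite{CHP} and \cite{AGV}. These results leave open whether Dalang's condition is enough for random coefficients, and how smooth the coefficients have to be.

We answer both questions with necessary and sufficient conditions. Set
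\[
m(R)=\mu(\{|\xi|\le R\}),\qquad \Upsilon(\lambda)=\int_{\R^d}\frac{\mu(d\xi)}{\lambda+|\xi|^2},
\]
and consider
\begin{gather}
\Upsilon(1)<\infty,\tag{D}\\
\int_1^\infty\frac{m(R)^{1/2}}{R^{\alpha}}\,dR<\infty,\tag{D$_\alpha$}\\
\int_2^\infty\frac{\Upsilon(\lambda)^{1/2}}{\lambda\sqrt{\log\lambda}}\,d\lambda<\infty.\tag{C}
\end{gather}
Our main result is that, for $\alpha\in(1,2]$, equation (\ref{eq}) has a random field solution for all predictable $a\in\cc^\alpha$, $b\in\cc^{\alpha-1}$ if and only if (D$_\alpha$) holds (Theorems \ref{exist} and \ref{rough}). When (D$_\alpha$) fails, the solutions driven by mollified noise can diverge. Smoothness beyond $\alpha=2$ does not help: if (D$_2$) fails, there is a counterexample with $L=a(t)\Delta$ (Theorem \ref{flat}). Since (D$_2$) is strictly stronger than (D), \emph{Dalang's theorem does not extend to random coefficients}. What survives under (D) is a solution with values in $L_p(\R^d)$, which is the endpoint $\eta=1$ of the theorem in \cite{FS} (Theorem \ref{endpoint}).

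For the trajectories, random coefficients cost nothing. If $\alpha=2$, all solutions are continuous if and only if (C) holds, and this is the condition for the heat equation with additive noise (Theorem \ref{cont} and Proposition \ref{nec}). We have not found this criterion for nonlinear $h$ in the literature, even for $L=\Delta$. Under (\ref{eta}), with any $\eta\in(0,1)$ and $\alpha>1+\eta$, we get the modulus $\rho^{1-\eta}\sqrt{\log(1/\rho)}$ in the parabolic distance $\rho$ (Theorem \ref{holder}). We do not study $\alpha\le1$ separately. The counterexamples cover that range unless $m$ grows more slowly than every power.

The proofs rest on one estimate, Proposition \ref{dom}. It bounds the Littlewood--Paley blocks of the solution, pathwise, by \emph{deterministic} averages of the blocks of a solution of the heat equation. Several ingredients are borrowed. Subtracting a solution of the heat equation is a device used in \cite{K}, and freezing coefficients in spaces of $L_p(\Omega)$-valued functions is the method of the Schauder theories in \cite{M} and \cite{DL}. The frequency analysis of products is Bony's (see \cite{BCD}). The divergence in Theorem \ref{rough} is of the kind that calls for renormalisation in singular SPDEs (\cite{G}, \cite{CS}).

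\section{Some preliminaries and notation}

We write $Q=[0,T]\times\R^d$, $z=(t,x)$, $\rho(z,z')=|t-t'|^{1/2}+|x-x'|$ and $\br{x}=1+|x|$. The norm of $L_p(\Omega)$ is $\|\cdot\|_p$, and $p,q\ge2$ throughout. For a random field $u$ on $Q$, set
\[
\nn{u}_{p,\lambda}=\sup_{z\in Q}e^{-\lambda t}\|u(z)\|_p,\qquad \nn{u}_p=\nn{u}_{p,0}.
\]
Versions of a field are identified, and fields are extended by zero to $t<0$. Constants $c,C>0$ may change from line to line, and never depend on frequency indices unless this is indicated.

The noise $F$ is centred Gaussian, with $E[F(\phi)F(\psi)]=\int\langle\phi(s),\psi(s)\rangle_\ch ds$ and
\[
\langle\phi,\psi\rangle_\ch=\int\Gamma(dx)(\phi*\tilde\psi)(x)=\int\hat\phi\,\overline{\hat\psi}\,d\mu .
\]
Here $\tilde\psi(x)=\psi(-x)$, $\hat\phi(\xi)=\int e^{-ix\cdot\xi}\phi(x)dx$, and $\Gamma$ is a non-negative, non-negative definite tempered measure. The filtration $(\cf_t)$ satisfies the usual conditions, $F$ is adapted to it, and the noise after time $t$ is independent of $\cf_t$. Stochastic integrals are those of \cite{W} and \cite{D}. Since $\Gamma\ge0$, Burkholder's inequality, with constant $2\sqrt q$ (\cite{CK}), and Minkowski's inequality give
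\begin{equation}\label{bdg}
\Big\|\int_Q\psi g\,dF\Big\|_q^2\le4q\int_0^T\big\||\psi(s)|\big\|_\ch^2\,\operatorname*{ess\,sup}_y\|g(s,y)\|_q^2\,ds
\end{equation}
for deterministic $\psi$ and predictable $g$.

Put $\sigma_k=2^{-k}m(2^k)^{1/2}$, $k\ge0$. Fubini's theorem gives $\sum_{k\ge n}\sigma_k^2\asymp\Upsilon(4^n)$. Hence
\[
\text{(D)}\iff\sum_k\sigma_k^2<\infty,\qquad
\text{(D$_\alpha$)}\iff\sum_k2^{k(2-\alpha)}\sigma_k<\infty .
\]
Let $I_n=\{k:2^n\le k+1<2^{n+1}\}$. As $\Upsilon$ is decreasing, (C) implies
\begin{equation}\label{blocks}
\sum_n2^{n/2}\Sigma_n<\infty,\qquad\text{where }\Sigma_n^2=\sum_{k\in I_n}\sigma_k^2 .
\end{equation}
By Schwarz's inequality, (C) $\Rightarrow$ (D$_2$) $\Rightarrow$ (D). For $\alpha<2$, (D$_\alpha$) implies (C). Condition (\ref{eta}) gives $m(R)\le CR^{2\eta}$ for $R\ge1$, and therefore (D$_\alpha$) for every $\alpha>1+\eta$.

\begin{example}\label{ex}
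For the Riesz kernel $\Gamma(dx)=|x|^{-\beta}dx$ we have $m(R)=cR^\beta$, and (D$_\alpha$) means $\alpha>1+\beta/2$. For space-time white noise in dimension one it means $\alpha>3/2$.

Next let $d\ge3$ and $\Gamma(dx)=\sum_{j\ge0}4^j\tau_j^2e^{-4^j|x|^2}dx$, with $(\tau_j)$ bounded. Then $\mu$ is a sum of Gaussian measures, and
\[
\sigma_k^2\asymp\sum_{j\le k}4^{j-k}\tau_j^2+\sum_{j>k}2^{(k-j)(d-2)}\tau_j^2 .
\]
If $\tau_j=(j+1)^{-\theta}$, then (D) holds exactly for $\theta>\frac12$, while (D$_2$) and (C) hold exactly for $\theta>1$. Condition (\ref{eta}) never holds. If $\tau_{2^n}=n^{-2}$ for $n\ge1$ and $\tau_j=0$ otherwise, then (D$_2$) holds and (C) fails. So the three conditions are distinct.
\end{example}

Fix a smooth, radial, radially non-increasing function $\chi$, equal to $1$ on $\{|\xi|\le1\}$ and to $0$ on $\{|\xi|\ge2\}$. Let $\chi_k=\chi(2^{-k}\cdot)$, $\varphi_0=\chi_0$ and $\varphi_k=\chi_k-\chi_{k-1}\ge0$. The Fourier multipliers with symbols $\chi_k$ and $\varphi_k$ are denoted by $S_k$ and $P_k$, and $S_\infty$ is the identity. We abbreviate $u_k=P_ku$, except that $u_0$ stands for the initial condition when no block is meant. The H\"older--Zygmund space $\cc^s$, $s>0$, has the norm $\sup_k2^{ks}\|P_kw\|_{L_\infty}$. It is the usual H\"older space for non-integer $s$, and $C^{1,1}\subset\cc^2$.

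We shall use the kernels
\[
\vartheta_k(x)=2^{kd}\br{2^kx}^{-d-2},\qquad\vartheta_k^+(x)=\br{2^kx}\vartheta_k(x).
\]
If $w$ has polynomial growth and spectrum in $\{|\xi|\le2^{j+1}\}$, then $w=S_{j+1}w$, and so
\begin{equation}\label{bern}
|D^nw|\le C2^{jn}\,\vartheta_j*|w|,\qquad n\le2 .
\end{equation}
Let $\mathsf a(r)$ be a measurable family of symmetric matrices with eigenvalues in $[\delta,K]$, where $\delta>0$. For $0\le s\le t\le T$, let $\Phi_k$ have Fourier transform $\varphi_k(\xi)\exp(-\int_s^t\mathsf a(r)\xi\cdot\xi\,dr)$. Rescaling and integrating by parts in $\xi$, we get
\begin{equation}\label{ker}
|D^n\Phi_k(x)|\le C2^{kn}e^{-c4^k(t-s)}\br{2^kx}^{-1}\vartheta_k(x),\qquad n\le2,
\end{equation}
with constants depending only on $d,\delta,K,T$. The same bound holds for the function $\Phi_k'$ obtained on replacing $\varphi_k$ by $\varphi_{k-1}+\varphi_k+\varphi_{k+1}$, with $\varphi_{-1}=0$.

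\begin{lemma}\label{pos}
We have $\|\vartheta_k^+\|_\ch\le C2^k\sigma_k$ and $\sigma_{k+1}\le C\sigma_k$.
\end{lemma}

\begin{proof}
Take a Schwartz probability density $\beta$ with spectrum in the unit ball, and let $\beta_k=2^{kd}\beta(2^k\cdot)$. Then $\vartheta_k^+\le C\vartheta_k^+*\beta_k$. The seminorm $\|\cdot\|_\ch$ is translation invariant, and it is monotone on non-negative functions because $\Gamma\ge0$. Therefore
$\|\vartheta_k^+\|_\ch\le C\|\vartheta_k^+\|_{L_1}\|\beta_k\|_\ch\le Cm(2^k)^{1/2}$.
The kernel of $S_{k+1}$ is dominated by $C\vartheta_k^+$, and its $\ch$-norm is at least $m(2^{k+1})^{1/2}$. This gives the second assertion.
\end{proof}

Let $G_t$ be the kernel of $e^{t\Delta}$, and set
\[
\cg g(t)=\int_0^tG_{t-s}*g(s)\,ds,\qquad
\ci_jg(t,x)=\int_0^t\!\int_{\R^d}P_jG_{t-s}(x-y)g(s,y)F(ds,dy).
\]
The stochastic convolution is $\ci g=\sum_j\ci_jg$. It is a distribution in $x$, with $P_j\ci g=\ci_jg$, and it is a random field when (D) holds and $\nn{g}_2<\infty$.

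\begin{lemma}\label{conv}
Let $g$ be predictable and $Z_j=\ci_jg$. Then
\begin{equation}\label{lam}
\nn{Z_j}_{q,\lambda}\le C\sqrt q\,\sigma_j(1+\lambda4^{-j})^{-1/2}\nn{g}_{q,\lambda},\qquad\lambda\ge0.
\end{equation}
Suppose that $\|g(s,y)\|_q\le\br{y}^\kappa$ a.e., with $\kappa\in\{0,1\}$. Then, for any finite set $I$, signs $\epsilon_j$ and points $z_j=(t_j,x_j)$, $z$, $z'$,
\begin{gather}
\Big\|\sum_{j\in I}\epsilon_j\br{x_j}^{-\kappa}Z_j(z_j)\Big\|_q\le C\sqrt q\Big(\sum_{j\in I}\sigma_j^2\Big)^{1/2},\label{orth}\\
\|Z_j(z)-Z_j(z')\|_q\le C\sqrt q\,2^j\sigma_j\,\rho(z,z')\big(\br{x}^\kappa+\br{x'}^\kappa\big).\label{incr}
\end{gather}
The constants do not depend on $q$ or $\lambda$.
\end{lemma}

\begin{proof}
By (\ref{ker}) and Lemma \ref{pos}, the function $y\mapsto|D^nP_jG_r(x-y)|\br{y}^\kappa$ has $\ch$-norm at most $C\br{x}^\kappa2^{jn}2^j\sigma_je^{-c4^jr}$. With (\ref{bdg}), this gives (\ref{lam}). It also bounds the square of the left side of (\ref{orth}) by
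\[
Cq\int_0^T\Big(\sum_{j\in I}2^j\sigma_je^{-c4^j(t_j-s)}1_{\{s<t_j\}}\Big)^2ds
\le Cq\sum_{j,k\in I}2^{-|j-k|}\sigma_j\sigma_k\le Cq\sum_{j\in I}\sigma_j^2 .
\]
If $2^j\rho\ge1$, (\ref{incr}) follows from (\ref{orth}). Let $2^j\rho<1$, and omit the weights. Differentiating the kernel, we bound the space increment by $C\sqrt q\,\sigma_j2^j|x-x'|$. For $t<t'$, the noise on $[0,t]$ contributes at most $C\sqrt q\,\sigma_j4^j(t'-t)$ to the time increment. The noise on $[t,t']$ contributes at most $C\sqrt q\,\sigma_j2^j(t'-t)^{1/2}$.
\end{proof}

\section{Random field solutions}

Fix $\alpha\in(1,2]$. Our hypotheses are as follows, with constants $0<\delta\le1\le K$.

\begin{description}
\item[(H1)] The fields $a$ and $b$ are predictable. For all $(\omega,t,x)$, the matrix $a$ is symmetric with eigenvalues in $[\delta,K]$, and $\|a(t)\|_{\cc^\alpha}+\|b(t)\|_{\cc^{\alpha-1}}\le K$.
\item[(H2)] The functions $f$ and $h$ are jointly measurable, predictable in $(\omega,t)$, $K$-Lipschitz in $u$, and bounded by $K$ at $u=0$.
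\item[(H3)] The initial condition is $\cf_0$-measurable, and $\|u_0\|_{\cc^{\gamma_0}}$ has moments of all orders for some $\gamma_0\in(2-\alpha,1)$.
\end{description}

Let $X_p$ be the Banach space of predictable fields $u$ such that $u=\sum_ku_k$ in the norm $\nn{\cdot}_p$ and
\[
\|u\|_{X_p}=\sum_k2^{k(2-\alpha)}\nn{u_k}_p<\infty .
\]
Using $\nn{\cdot}_{p,\lambda}$ instead gives an equivalent norm $\|\cdot\|_{X_p,\lambda}$, which dominates $\nn{\cdot}_{p,\lambda}$.

We first give a meaning to $Lu$. Let $L^x=a^{ij}(t,x)\partial_i\partial_j$ be the principal part frozen at the point $x$, and let $K_L$ be the supremum over $(\omega,t)$ of $\|a-I\|_{\cc^\alpha}+\|b\|_{\cc^{\alpha-1}}$. Put $n_{kj}=2^j$ if $j\le k+3$, and $n_{kj}=2^{j(2-\alpha)}$ otherwise. Checking the two cases, we find
\begin{equation}\label{nkj}
n_{kj}\le8\cdot2^k\,2^{(j-k)s}\qquad\text{for all }s\in[2-\alpha,1].
\end{equation}

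\begin{lemma}\label{freeze}
Let $\Psi$ be a Schwartz function with spectrum in $\{|\xi|\le2^{k+1}\}$ and such that $|\Psi(y)|\le\br{2^ky}^{-1}\vartheta_k(y)$. If $w$ has polynomial growth and spectrum in the support of $\varphi_j$, then
\[
\big|\big[\Psi*(L-L^x)w\big](x)\big|\le CK_L\,n_{kj}\,(\vartheta_k*\vartheta_j*|w|)(x).
\]
\end{lemma}

\begin{proof}
Let $j\le k+3$. Since $\alpha>1$, $a$ is Lipschitz, so $|\Psi(x-y)||a(y)-a(x)|\le CK_L2^{-k}\vartheta_k(x-y)$. Also $|b|\le CK_L$. By (\ref{bern}) we obtain the factor $2^{-k}4^j+2^j\le9\cdot2^j$.

Let $j\ge k+4$. The functions $\Psi(x-\cdot)D^nw$ have spectrum in $\{|\xi|>2^{j-2}\}$. Hence $a-a(x)$ and $b$ can be replaced by $a-S_{j-3}a$ and $b-S_{j-3}b$. These are bounded by $CK_L2^{-j\alpha}$ and $CK_L2^{-j(\alpha-1)}$, respectively. We conclude by (\ref{bern}).
\end{proof}

For $u\in X_p$ we define $Lu=\sum_jLu_j$. Each term is a classical product, and
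\begin{equation}\label{PL}
P_kLu(t,x)=L^xu_k(t,x)+\sum_jP_k(L-L^x)u_j(t,x).
\end{equation}
By Lemma \ref{freeze} and (\ref{nkj}), the last series converges absolutely in $\nn{\cdot}_p$, and its norm is at most $C2^k\|u\|_{X_p}$. Thus $\sum_j(Lu_j(t),\phi)$ converges in $L_p(\Omega)$, uniformly in $t$, for every Schwartz function $\phi$. Since $Lu=\lim_nLS_nu$, this agrees with the usual product in the Sobolev spaces of \cite{K}.

\begin{definition}\label{sol}
Let $N\in\{0,1,\dots,\infty\}$. A solution of (E$_N$) is a field $u\in X_2$ such that, for each $t$ and each Schwartz function $\phi$, a.s.,
\[
(u(t),\phi)=(u_0,\phi)+\int_0^t(Lu+f(u),\phi)\,ds+\int_0^t\!\int_{\R^d}h(u)\,S_N\phi\;F(ds,dy).
\]
A \emph{random field solution} of (\ref{eq}) is a solution of (E$_\infty$).
\end{definition}

For finite $N$, (E$_N$) is (\ref{eq}) with the noise term mollified at scale $2^{-N}$. Let $Bu=\sum_j\cg(L-\Delta)u_j$. By Duhamel's formula for the heat equation, applied to each block, (E$_N$) is equivalent to
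\begin{equation}\label{mild}
u-Bu=G*u_0+\cg f(u)+S_N\ci h(u).
\end{equation}

For a non-negative measure $\nu$ on $Q$, set $\|\nu\|_\lambda=\int e^{-\lambda t}\br{x}\,\nu(dz)$ and $\|\nu\|=\|\nu\|_0$. These quantities are submultiplicative under space-time convolution. If $\nu$ is deterministic, Minkowski's inequality gives $\nn{\nu*w}_{p,\lambda}\le\|\nu\|_\lambda\nn{w}_{p,\lambda}$.

\begin{proposition}\label{dom}
Assume (H1). The operator $B$ has norm at most $CK_L$ on $X_p$, and $I-B$ has a bounded inverse $\cR$. There are deterministic measures $\nu_{kj}$ on $Q$, depending only on $d,\alpha,\delta,K,T$, with
\begin{equation}\label{mass}
\sum_k2^{ks}\|\nu_{kj}\|\le C2^{js}\qquad\text{for all }s\in[2-\alpha,1],
\end{equation}
such that, for $Z\in X_p$, $u=\cR Z$ and each $z\in Q$, a.s.,
\begin{equation}\label{domin}
|u_k(z)|\le\sum_j(\nu_{kj}*|Z_j|)(z).
\end{equation}
In particular, $\|\cR Z\|_{X_p,\lambda}\le C\|Z\|_{X_p,\lambda}$, with $C$ independent of $p$ and of $\lambda\ge0$.
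\end{proposition}

\begin{proof}
Consider the measures on $Q$ with densities
\[
\pi_k=4^ke^{-c4^kt}\vartheta_k(x),\qquad\pi_{kj}=n_{kj}e^{-c4^kt}(\vartheta_k*\vartheta_j)(x).
\]
Then $\|\pi_k\|\le C$ and, by (\ref{nkj}), for $s\in[2-\alpha,1]$,
\begin{equation}\label{schur}
\sum_k2^{ks}\|\pi_{kj}\|_\lambda\le C2^{js}\sum_k\frac{2^k}{\lambda+4^k}\le\frac{C2^{js}}{\sqrt{1+\lambda}} .
\end{equation}

{\bf Step 1}: To estimate $P_k\cg(L-\Delta)u_j$ at $(t,x)$, write $L-\Delta=(L-L^x)+(L^x-\Delta)$. Lemma \ref{freeze} and (\ref{ker}) give
\[
|P_k\cg(L-\Delta)u_j|\le CK_L\big(\pi_{kj}+1_{\{|j-k|\le1\}}\pi_k\big)*|u_j| .
\]
By (\ref{schur}) with $s=2-\alpha$, the series defining $Bu$ converges in $X_p$, and $\|B\|\le CK_L$.

{\bf Step 2}: Let $u\in X_p$, $v=Bu$ and $Z=u-v$. Then $v_k(0)=0$ and
\begin{equation}\label{vk}
\partial_tv_k=P_kLu-\Delta Z_k .
\end{equation}
Fix $(t,x)$. As $L^x$ commutes with $P_k$, this can be written on $[0,t]\times\R^d$ as
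\[
\partial_rv_k=L^xv_k+P_k(L-L^x)u+(L^x-\Delta)Z_k .
\]
Let $\Phi_k$ and $\Phi_k'$ be the kernels of (\ref{ker}) for the matrices $a(\cdot,x)$ and the interval $[r,t]$. Testing the equation against $\Phi_k'(x-\cdot)$, we obtain
\[
v_k(t,x)=\int_0^t\big[\Phi_k*(L-L^x)u(r)+\Phi_k'*(L^x-\Delta)Z_k(r)\big](x)\,dr .
\]
These are Lebesgue integrals for fixed $\omega$, so it does not matter that the kernels anticipate. All the integrals and series converge absolutely in $L_p(\Omega)$. The bound (\ref{ker}) is deterministic, and with Lemma \ref{freeze} it yields
\begin{equation}\label{iter}
|u_k|\le(\delta_0+C_1\pi_k)*|Z_k|+C_1\sum_j\pi_{kj}*|u_j| .
\end{equation}
By (\ref{schur}) we can fix $\lambda_0$ such that $C_1\sum_k2^{ks}\|\pi_{kj}\|_{\lambda_0}\le\frac122^{js}$ for all $j$ and all $s\in[2-\alpha,1]$. Now iterate (\ref{iter}). After $n$ steps, the remainders have total norm at most $2^{-n}\|u\|_{X_p,\lambda_0}$. In the limit we get (\ref{domin}), where
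\[
(\nu_{kj})=\sum_{n\ge0}(C_1\pi_{kj})^{*n}*\operatorname{diag}(\delta_0+C_1\pi_j)
\]
in the sense of matrix convolution. Estimate (\ref{mass}) holds for $\|\cdot\|_{\lambda_0}$, hence also for $\|\cdot\|\le e^{\lambda_0T}\|\cdot\|_{\lambda_0}$.

{\bf Step 3}: The operators $\Delta+\tau(L-\Delta)$, $\tau\in[0,1]$, satisfy (H1) with common constants. By Step 2, $\|u\|_{X_p}\le C\|(I-\tau B)u\|_{X_p}$ for all such $\tau$. The method of continuity shows that $I-B$ is invertible.
\end{proof}

\begin{theorem}\label{exist}
Assume (H1)--(H3). For each finite $N$, (E$_N$) has a unique solution $u^N$. If (D$_\alpha$) holds, then (\ref{eq}) has a unique random field solution $u$. It belongs to $X_p$ for every $p\ge2$, and
\[
\|u-u^N\|_{X_p}\le C_p\sum_{k\ge N}2^{k(2-\alpha)}\sigma_k\longrightarrow0 .
\]
\end{theorem}

\begin{proof}
By (\ref{mild}), the solutions of (E$_N$) are the fixed points of
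\[
\ct_Nu=\cR\big(G*u_0+\cg f(u)+S_N\ci h(u)\big).
\]
By (H3), $G*u_0\in X_p$. By (\ref{ker}), $\nn{P_k\cg g}_{p,\lambda}\le C(\lambda+4^k)^{-1}\nn{g}_{p,\lambda}$. Together with (\ref{lam}), (H2) and Proposition \ref{dom}, this shows that $\ct_N$ maps $X_p$ into itself, and that its Lipschitz constant for $\|\cdot\|_{X_p,\lambda}$ is at most
\[
C\sum_k\frac{2^{k(2-\alpha)}}{\lambda+4^k}+C\sqrt p\sum_{k\le N+1}\frac{2^{k(2-\alpha)}\sigma_k}{(1+\lambda4^{-k})^{1/2}} .
\]
This tends to $0$ as $\lambda\to\infty$. Under (D$_\alpha$) it does so uniformly in $N\le\infty$. So there is a unique fixed point in $X_p$, and it does not depend on $p$ because $X_p\subset X_2$. Finally, when the Lipschitz constant is at most $\frac12$,
\[
\|u-u^N\|_{X_p,\lambda}\le2\|\ct_\infty u-\ct_Nu\|_{X_p,\lambda}\le C\|(I-S_N)\ci h(u)\|_{X_p}.
\]
Only blocks with $k\ge N$ occur on the right, and (\ref{lam}) applies to them.
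\end{proof}

\begin{remark}
Existence and uniqueness use $u_0$, $f(0)$ and $h(0)$ only through the fact that $G*u_0+\cg f(0)+\ci h(0)\in X_p$. The unbounded data allowed in the H\"older part of \cite[Theorem 6]{FS} have this property if $\alpha>1+\eta$, as one sees by applying the embedding used there to the heat equation. The relation $\alpha>1+\eta$ is not stated in \cite{FS}, but it is required by the theorem of Krylov on which that proof relies. Theorem \ref{rough} shows that a relation of this kind is unavoidable.
\end{remark}

\section{Path properties of the solution}

In this section, suprema of random fields are essential suprema with respect to Lebesgue measure. For $l\in\Z^d$, let $Q_l=[0,T]\times(l+[0,1]^d)$, and set $\cn_p(w)=\sup_l\|\sup_{Q_l}|w|\|_p$. Summing $p$-th powers over unit cubes, we get
\begin{equation}\label{weight}
\Big\|\sup_Q\br{y-l}^{-1}|w(t,y)|\Big\|_p\le C_p\,\cn_p(w),\qquad p>d .
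\end{equation}
We also need a form of Kolmogorov's criterion. Let $q\ge2(d+2)$, and suppose that $\|W(z)\|_q\le A_0$ and $\|W(z)-W(z')\|_q\le A_1\rho(z,z')$ on $Q_l$. Then $W$ has a continuous version, and
\begin{equation}\label{chain}
\Big\|\sup_{Q_l}|W|\Big\|_q\le C(A_0+2^{-q/2}A_1),\qquad C=C(d,T).
\end{equation}
Indeed, $Q_l$ has $2^{-i}$-nets with at most $C2^{i(d+2)}$ points. Chaining from level $n=\lceil q\rceil$ bounds the left side by $C2^{n(d+2)/q}A_0+C\sum_{i\ge n}2^{i(d+2)/q-i}A_1$.

We start with the H\"older range.

\begin{lemma}\label{transfer}
Assume (H1). Let $\gamma\in[2-\alpha,1)$, $\gamma>0$, and let $(\tau_j)$ satisfy $0\le\tau_j\le C2^{-j\gamma}$ and $\sum_j2^{j(2-\alpha)}\tau_j<\infty$. Let $\kappa\in\{0,1\}$ and $Z\in X_2$. Suppose that, whenever $\rho=\rho(z,z')\le1$,
\[
\|Z_j(z)\|_q\le A\tau_j\br{x}^\kappa,\qquad\|Z_j(z)-Z_j(z')\|_q\le A\tau_j2^j\rho\,\br{x}^\kappa .
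\]
Then $u=\cR Z$ satisfies $\|u(z)-u(z')\|_q\le CA\rho^\gamma\br{x}^\kappa$ for $\rho\le1$, with $C$ independent of $q$.
\end{lemma}

\begin{proof}
Write $[w]=\sup_Q\br{x}^{-\kappa}\|w(z)\|_q$, so that $[\nu*w]\le\|\nu\|[w]$. By (\ref{mass}),
\[
\|\nu_{kj}\|\le C\min\big(2^{j-k},2^{(j-k)(2-\alpha)}\big).
\]
Hence (\ref{domin}) gives $\sum_k2^{k(2-\alpha)}[u_k]\le CA$ and $[u_k]\le CA2^{-k\gamma}$. For the second bound we use $\tau_j\le C2^{-j\gamma}$ if $\gamma>2-\alpha$, and the first bound if $\gamma=2-\alpha$.

Let $v=u-Z$. Then $[v_k]\le CA2^{-k\gamma}$, and $[Dv_k]\le CA2^{k(1-\gamma)}$ by (\ref{bern}). By (\ref{vk}), (\ref{PL}) and Lemma \ref{freeze}, $[\partial_tv_k]\le CA(2^{k(2-\gamma)}+2^k)\le CA2^{k(2-\gamma)}$. Therefore
\[
\|u_k(z)-u_k(z')\|_q\le CA2^{-k\gamma}\min(1,2^k\rho)\br{x}^\kappa ,
\]
and we sum over $k$.
\end{proof}

\begin{theorem}\label{holder}
Assume (H1)--(H3) and (D$_\alpha$). Suppose that $m(R)\le CR^{2-2\gamma}$ for $R\ge1$, where $\gamma>0$ and $2-\alpha\le\gamma\le\gamma_0$. Then
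\begin{equation}\label{mom}
\|u(z)-u(z')\|_p\le C_p\,\rho(z,z')^\gamma\qquad\text{for all }p\ge2 .
\end{equation}
Moreover, $u$ has a continuous version, and a.s., for every compact set $Q'\subset Q$,
\begin{equation}\label{modulus}
\sup_{z\ne z'\in Q'}\frac{|u(z)-u(z')|}{\rho(z,z')^\gamma\sqrt{\log(2+1/\rho(z,z'))}}<\infty .
\end{equation}
\end{theorem}

If $\alpha<2$, the growth assumption with $\gamma=2-\alpha$ follows from (D$_\alpha$). Under (\ref{eta}), it holds with $\gamma=1-\eta$.

\begin{proof}
We have $u=\cR Z$ with $Z=G*u_0+\cg f(u)+\ci h(u)$. Let $\tau_j=\sigma_j+2^{-j\gamma_0}$. The three terms of $Z$ satisfy the assumptions of Lemma \ref{transfer} with $\kappa=0$. This follows from (\ref{ker}) for the first two, and from Lemma \ref{conv} for the third. We obtain (\ref{mom}). Kolmogorov's criterion then gives a continuous version with $\cn_p(u)<\infty$.

Set $H(t)=\sup_y\br{y}^{-1}(|f(u)|+|h(u)|)(t,y)$. This process is predictable, and $H^*=\sup_tH(t)$ is a.s. finite by (\ref{weight}). Define $Z^M$ as $Z$, after multiplying $u_0$ by the indicator of $\{\|u_0\|_{\cc^{\gamma_0}}\le M\}$, and $f(u)$, $h(u)$ by the indicator of $\{H(t)\le M\}$. Lemma \ref{transfer} applies to $Z^M$ for every $q$, with $\kappa=1$ and $A=CM\sqrt q$. So on compact sets, $\cR Z^M$ has sub-Gaussian increments for the distance $\rho^\gamma$. By Dudley's theorem (\cite[Chapter 11]{LT}), it satisfies (\ref{modulus}).

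On the event $\{H^*\vee\|u_0\|_{\cc^{\gamma_0}}\le M\}$ we have $Z=Z^M$. Applying (\ref{domin}) to $Z-Z^M$ shows that $u=\cR Z^M$ there. It remains to let $M\to\infty$.
\end{proof}

Outside the H\"older range, the moments of the increments decay too slowly for Kolmogorov's criterion. Estimating the supremum of each block separately would require $\sum_k\sqrt k\,\sigma_k<\infty$, which is not sharp. The next lemma handles many blocks at once.

\begin{lemma}\label{max}
Let $p\ge2(d+2)$, $I\subset\{0,\dots,n\}$ and $\Sigma^2=\sum_{j\in I}\sigma_j^2$. Let $\nu_j$ be deterministic measures on $Q$ with $\|\nu_j\|\le1$, and let $g$ be predictable with $\nn{g}_p<\infty$. Then $W=\sum_{j\in I}\nu_j*|\ci_jg|$ satisfies
\begin{gather}
\cn_p(W)\le C_{n,p}\nn{g}_p,\label{cheap}\\
\cn_p(W)\le C_p\sqrt{n+1}\;\Sigma\;\cn_p(g).\label{sharp}
\end{gather}
\end{lemma}

\begin{proof}
The first bound follows from Lemma \ref{conv} with $\kappa=0$ and (\ref{chain}). For the second, it is enough to consider the cube $Q_0$, by translation invariance. Write $W^*=\sup_{Q_0}W$ and $Z_j=\ci_jg$.

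{\bf Step 1}: Suppose that $|g(t,y)|\le\br{y}1_E$ a.e., for some event $E$. Take $q=2(n+d+2+p)$. For any points $z_j$, the sum $\sum_{j\in I}\br{x_j}^{-1}|Z_j(z_j)|$ is the maximum of at most $2^{n+1}$ signed sums. Since $2^{(n+1)/q}\le2$, (\ref{orth}) gives
\[
\Big\|\sum_{j\in I}\br{x_j}^{-1}|Z_j(z_j)|\Big\|_q\le C\sqrt q\,\Sigma\,P(E)^{1/q}.
\]
Enlarge each measure $\br{y}\nu_j(ds,dy)$ to a probability measure $\nu_j'$. For $z\in Q_0$, and with $w_j=(s_j,y_j)$,
\[
W(z)\le C\int\sum_{j\in I}\br{x-y_j}^{-1}|Z_j(z-w_j)|\prod_{j\in I}\nu_j'(dw_j).
\]
Minkowski's inequality yields $\|W(z)\|_q\le C\sqrt q\,\Sigma P(E)^{1/q}$. By (\ref{incr}), on $Q_0$,
\[
\|W(z)-W(z')\|_q\le C\sqrt q\,2^n\Sigma\,P(E)^{1/q}\rho(z,z').
\]
As $q/2\ge n$, (\ref{chain}) gives $\|W^*\|_q\le C\sqrt q\,\Sigma P(E)^{1/q}$. Off $E$ the quadratic variations vanish, and so does $W^*$. H\"older's inequality now implies
\begin{equation}\label{atom}
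\|W^*\|_{2p}\le\varepsilon P(E)^{1/(2p)},\qquad\varepsilon=C_p\sqrt{n+1}\,\Sigma .
\end{equation}

{\bf Step 2}: We pass to general $g$ by an extrapolation in the style of \cite{BG}. Let $H(t)=\sup_y\br{y}^{-1}|g(t,y)|$ and $H^*=\sup_tH(t)$. We may assume that $\cn_p(g)<\infty$, so that $H^*\in L_p(\Omega)$. For $i\in\Z$, let $W_i^*$ correspond to the predictable field $g1_{\{2^i<H(t)\le2^{i+1}\}}$. It vanishes off $\{H^*>2^i\}$. Therefore
\[
W^*\le\sum_{i:\,2^i<H^*}W_i^*\le C(H^*)^{1/2}V,\qquad V=\sup_i2^{-i/2}W_i^* .
\]
By (\ref{atom}),
\[
EV^{2p}\le(2\varepsilon)^{2p}\sum_i2^{ip}P(H^*>2^i)\le C_p\varepsilon^{2p}E(H^*)^p .
\]
Thus $\|W^*\|_p\le C\|H^*\|_p^{1/2}\|V\|_{2p}\le C_p\varepsilon\|H^*\|_p$. We conclude by (\ref{weight}).
\end{proof}

\begin{theorem}\label{cont}
Assume (H1)--(H3) with $\alpha=2$, and (C). Then the solution $u$ has a jointly continuous version, and $\cn_p(u)<\infty$ for all $p$.
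\end{theorem}

\begin{proof}
Fix $p\ge2(d+2)$. As (C) implies (D$_2$), Theorem \ref{exist} applies, and $\nn{u^N}_p\le C$ for all $N\le\infty$. Write
\[
u^N=\cR\big(G*u_0+\cg f(u^N)\big)+\cR S_N\ci h(u^N)=:\bar u^N+\tilde u^N .
\]
By Lemma \ref{transfer} with $\tau_j=2^{-j\gamma_0}$, and Kolmogorov's criterion, $\bar u^N$ has a continuous version and $\cn_p(\bar u^N)\le C$, uniformly in $N\le\infty$.

{\bf Step 1}: Let $N<\infty$. We have $|P_jS_N\ci g|\le C\vartheta_N*|\ci_jg|$. So (\ref{domin}) and (\ref{mass}) with $s=0$ give
\[
|\tilde u^N|\le\sum_{j\le N+1}\nu_j*|\ci_jh(u^N)|,\qquad\|\nu_j\|\le C .
\]
In particular $\cn_p(u^N)<\infty$, by (\ref{cheap}). Now apply (\ref{cheap}) to the indices in $I_0\cup\dots\cup I_{n_0}$, and (\ref{sharp}) to each $I_n$ with $n>n_0$. This yields
\[
\cn_p(u^N)\le C_{n_0}+C\big(1+\cn_p(u^N)\big)\sum_{n>n_0}2^{n/2}\Sigma_n ,
\]
with constants independent of $N$. By (\ref{blocks}), we can choose $n_0$ so that the term in $\cn_p(u^N)$ on the right is absorbed. Hence $\sup_N\cn_p(u^N)<\infty$. On each $Q_l$, a subsequence of $u^N$ converges to $u$ almost everywhere in $(\omega,z)$. Fatou's lemma gives $\cn_p(u)<\infty$.

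{\bf Step 2}: Let $\tilde u=\tilde u^\infty$. By (\ref{domin}), and (\ref{mass}) with $s=0$ and $s=1$,
\[
\sum_{k\ge r}|\tilde u_k|\le\sum_j\nu_j^r*|\ci_jh(u)|,\qquad\|\nu_j^r\|\le C\min(1,2^{j-r}).
\]
By (\ref{sharp}) and Step 1,
\[
\cn_p\Big(\sum_{k\ge r}|\tilde u_k|\Big)\le C\sum_n\min\big(1,2^{2^{n+1}-r}\big)2^{n/2}\Sigma_n ,
\]
which tends to $0$ as $r\to\infty$. Each $\tilde u_k$ has a continuous version, by (\ref{incr}), (\ref{bern}), (\ref{vk}) and (\ref{chain}). So the series $\sum_k\tilde u_k$ converges locally uniformly, a.s., to a continuous version of $\tilde u$.
\end{proof}

The conditions in the last two theorems cannot be weakened, even in the Gaussian case. The proof uses only classical facts.

\begin{proposition}\label{nec}
Assume (D), and let $Z=\ci1$ be the solution for $L=\Delta$, $h=1$, $f=u_0=0$.
\begin{enumerate}
\item If (C) fails, then $Z(\cdot,x)$ is a.s. unbounded on every time interval.
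\item If $Z$ satisfies (\ref{mom}), then $m(R)\le CR^{2-2\gamma}$ for $R\ge1$.
\item If $m(R)\ge cR^{2-2\gamma}$ for large $R$, then $\sqrt{\log}$ in (\ref{modulus}) cannot be replaced by a function of smaller order.
\end{enumerate}
\end{proposition}

\begin{proof}
Given $\cf_t$, the increment $Z(t+r,x)-Z(t,x)$ is Gaussian with variance
\[
\int\frac{1-e^{-2r|\xi|^2}}{2|\xi|^2}\,\mu(d\xi)\asymp\Upsilon(1/r)\ge\frac r2\,m(r^{-1/2}).
\]
This proves 2. Under the assumption of 3, take $r=T/n$ and condition successively. For small $c'$ and large $n$, the probability that all $n$ consecutive increments are at most $c'r^{\gamma/2}\sqrt{\log n}$ in absolute value is at most $(1-n^{-1/2})^n$. This proves 3.

For 1, let $Y$ be the centred stationary Gaussian process on $\R$ whose covariance at lag $r\ge0$ is $\int(1+|\xi|^2)^{-1}e^{-r(1+|\xi|^2)}\mu(d\xi)$. Its canonical distance $d(r)$ is increasing, and $d(r)^2\asymp\Upsilon(1/r)$ for $r\le T$. By the Dudley--Fernique theorem (\cite{Fe}, \cite[Chapter 13]{LT}), $Y$ is locally bounded if and only if $\int_0^{1/2}d(r)r^{-1}|\log r|^{-1/2}dr<\infty$. This is condition (C). The canonical distance of $Z(\cdot,x)$ is at least $c\,d$. By the Sudakov--Fernique inequality, the supremum of $Z(\cdot,x)$ over the rationals of any interval has infinite expectation. For a Gaussian process, this means that the supremum is a.s. infinite.
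\end{proof}

\section{Necessity of the condition on the noise}

We now take $T=1$, $b=f=u_0=0$ and $h=1$. Thus $u^N$ solves a linear equation driven by the mollified noise $S_NF$. Let $e_j=(\int\varphi_j^2d\mu)^{1/2}$. Since $\chi_k=\sum_{j\le k}\varphi_j$, we have $m(2^k)^{1/2}\le\sum_{j\le k}e_j$. As $\alpha>1$, it follows that
\begin{equation}\label{DN}
D_N:=\sum_{k\le N}2^{k(2-\alpha)}\sigma_k\le C\sum_{j\le N}2^{j(1-\alpha)}e_j .
\end{equation}
By Lemma \ref{pos}, $D_{N+1}\le CD_N$.

\begin{theorem}\label{rough}
Let $\alpha\in(1,2]$, and suppose that (D$_\alpha$) fails, so that $D_N\to\infty$. There is a coefficient $a$ satisfying (H1), and H\"older continuous in time of every order below $\alpha/2$, with the following property. For every test function $\phi\ge0$ of integral one,
\[
\liminf_{N\to\infty}P\big\{(u^N(1),\phi)\ge cD_N\big\}>0 .
\]
In particular, $u^N(1)$ is not tight as a random distribution, and (\ref{eq}) has no random field solution.
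\end{theorem}

\begin{proof}
Let $U_j=\Delta\ci_j1$, a smooth Gaussian field that is stationary in $x$. Set
\[
\tilde a(t)=\sum_{j\ge1}2^{-j\alpha}\,4^j\int_{(t-4^{-j})_+}^tP_j\big[\sgn U_j(s)\big]\,ds,\qquad a=(1+\varepsilon\tilde a)I .
\]
The $j$-th term is bounded by $C2^{-j\alpha}$, has spectrum in the support of $\varphi_j$, and is Lipschitz in $t$ with constant $C2^{j(2-\alpha)}$. So for small $\varepsilon$, $a$ has the stated regularity and satisfies (H1) with constants independent of $\varepsilon$. Moreover $K_L\le C\varepsilon$.

Let $Z^N=S_N\ci1$, so that $\|Z^N\|_{X_2}\le CD_N$ by (\ref{lam}). We have $u^N=\cR Z^N=Z^N+BZ^N+B^2u^N$, and Proposition \ref{dom} gives
\begin{equation}\label{upper}
\nn{u^N}_2\le CD_N,\qquad\nn{B^2u^N}_2\le C\varepsilon^2D_N .
\end{equation}
The field $Z^N$ is centred. It remains to compute the mean of $BZ^N=\varepsilon\cg(\tilde a\Delta Z^N)$.

For a centred Gaussian pair $(U,V)$ with $U\ne0$, $E[V\sgn U]=\sqrt{2/\pi}\,E[UV]/\|U\|_2$. By stationarity, and because the kernel of $P_j$ is even, we obtain for $s\le t$
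\[
E\big[P_j[\sgn U_j(s)](x)\,\Delta Z^N(t,x)\big]=E\big[\sgn U_j(s,x)\,S_NU_j(t,x)\big]
=\sqrt{\frac2\pi}\,\frac{c_j(s,t)}{\|U_j(s,x)\|_2},
\]
with $0/0=0$. Here
\[
c_j(s,t)=\int\chi_N\varphi_j^2\,e^{-(t-s)|\xi|^2}\,\frac{|\xi|^2(1-e^{-2s|\xi|^2})}{2}\,\mu(d\xi)\ge0 .
\]
If $j\le N-1$ and $t-s\le4^{-j}$, then $c_j(s,t)\ge e^{-4}\|U_j(s,x)\|_2^2$. If $j\ge1$ and $s\ge\frac14$, then $\|U_j(s,x)\|_2\ge c2^je_j$. Thus $E[\tilde a\Delta Z^N](t,x)$ is non-negative and independent of $x$. For $t\ge\frac12$, by (\ref{DN}), it is at least
\[
c\sum_{j=1}^{N-1}2^{j(1-\alpha)}e_j\ge c'D_N-C .
\]
With (\ref{upper}), this gives
\[
Eu^N(1,x)\ge\tfrac12\varepsilon(c'D_N-C)-C\varepsilon^2D_N .
\]
Fix $\varepsilon$ small enough. Then $E(u^N(1),\phi)\ge2cD_N$ for some $c>0$ and all large $N$. The first bound in (\ref{upper}) and the Paley--Zygmund inequality give the main assertion.

If a solution $u\in X_2$ existed, then $\ci1=u-Bu$ would belong to $X_2$. The sequence $u^N=\cR S_N\ci1$ would be bounded in $X_2$, a contradiction.
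\end{proof}

For $\alpha=2$, one might suspect that this divergence is due to the gap between $\cc^2$ and $C^2$. The next result shows that (D$_2$) is needed for a different reason.

\begin{theorem}\label{flat}
Suppose that (D) holds and (D$_2$) fails. There is a predictable process $a(t)$, with values in $\{1,2,3\}$, such that for $L=a(t)\Delta$,
\[
u^N(1,0)\longrightarrow+\infty\quad\text{in probability}.
\]
The equation $du=a(t)\Delta u\,dt+F(dt,x)$, $u(0)=0$, has no predictable weak solution with $\sup_QE|u(t,x)|^2<\infty$.
\end{theorem}

\begin{proof}
At each scale, the coefficient observes the noise. It then slows the diffusion down if the observation is positive, and speeds it up otherwise.

{\bf Step 1}: Split $(1-4^{-n},1-4^{-n-1}]$, $n\ge0$, into an interval $J_n$ of length $4^{-n}/2$, followed by an interval $J_n'$ of length $4^{-n}/4$. Let $\psi_n(s,y)$ be $1_{J_n}(s)$ times the kernel of $P_n$. In $L_2([0,1];\ch)$ these functions are orthogonal, and $\|\psi_n\|^2=4^{-n}e_n^2/2$. The variables $\zeta_n=F(\psi_n)/\|\psi_n\|$ are therefore independent and standard Gaussian. If $e_n=0$, we set $\zeta_n=0$ and omit $n$ from the sums below. Define
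\[
a=2-\sgn\zeta_n\ \text{ on }J_n',\qquad a=2\ \text{ elsewhere},\qquad A(s)=\int_s^1a(r)\,dr .
\]
The process $a$ is predictable.

Let $M(s)$ be the field $S_NF$ integrated over $[0,s]$. Solving the equation for $u^N-M$ pathwise, we get
\[
u^N(1,0)=M(1,0)+\int_0^1a(s)\,\big(G_{A(s)}*\Delta M(s)\big)(0)\,ds .
\]
This expression is linear in the noise. For deterministic $a$, it is the Wiener integral of $\Psi(s,y)=S_NG_{A(s)}(y)$. Decompose $F$ into its projection on the span of the $\psi_n$ and a remainder, which is independent of $(\zeta_n)$ and hence of $a$. Then
\[
u^N(1,0)=\sum_{n\le N+1}\zeta_n\beta_n+r_N,\qquad
\beta_n=\frac1{\|\psi_n\|}\int_{J_n}\!\int\chi_N\varphi_n\,e^{-A(s)|\xi|^2}\mu(d\xi)\,ds .
\]
Given $(\zeta_n)$, the variable $r_N$ is centred Gaussian with variance at most $\|\Psi\|^2$. Since $A(s)\ge1-s$, this is at most $C\Upsilon(1)$.

{\bf Step 2}: For $s\in J_n$, we have $A(s)=A_n(s)-|J_n'|\sgn\zeta_n$. Here $0\le A_n(s)\le3\cdot4^{-n}$, and $A_n$ depends only on $(\zeta_i)_{i>n}$. Thus
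\[
e^{-A(s)|\xi|^2}=e^{-A_n(s)|\xi|^2}\Big[\cosh\big(|J_n'||\xi|^2\big)+\sgn\zeta_n\,\sinh\big(|J_n'||\xi|^2\big)\Big].
\]
Accordingly $\beta_n=\beta_n^0+\beta_n^1\sgn\zeta_n$, where $\beta_n^0,\beta_n^1\ge0$ depend only on $(\zeta_i)_{i>n}$.

On the support of $\varphi_n$ we have $A_n(s)|\xi|^2\le12$ and $|J_n'||\xi|^2\le1$. If $n\ge1$, we also have $|J_n'||\xi|^2\ge\frac1{16}$ there. In addition, $e_n^2\le\int\varphi_nd\mu\le e_nm(2^{n+1})^{1/2}$. Hence
\[
\beta_n^0\le C\sigma_{n+1}\ \text{ for all }n,\qquad\beta_n^1\ge c2^{-n}e_n\ \text{ for }1\le n\le N-1 .
\]
The variables $\zeta_n\beta_n^0$ are orthogonal, so their sum is bounded in $L_2(\Omega)$, uniformly in $N$, by (D). On the other hand,
\[
\sum_n|\zeta_n|\beta_n^1\ge c\sum_{n=1}^{N-1}|\zeta_n|\,2^{-n}e_n .
\]
The right side has bounded variance by (D). Its mean tends to infinity by (\ref{DN}) with $\alpha=2$. This proves the first assertion.

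If $u$ were a weak solution with $\nn{u}_2<\infty$, then $S_Nu$ would solve (E$_N$). By uniqueness $u^N=S_Nu$, so $\nn{u^N}_2\le C\nn{u}_2$ for all $N$. This contradicts the first assertion.
\end{proof}

When (D) itself fails, $a=1$ is already a counterexample. So for every $\alpha>1$, the necessary and sufficient condition for solvability with all coefficients of class $\cc^\alpha$ is (D$_{\alpha\wedge2}$).

\section{Function-valued solutions under Dalang's condition}

The coefficient in Theorem \ref{flat} is designed to act on one point of $Q$. We now show that, under (D), a solution defined almost everywhere always exists for $C^{1,1}$ coefficients.

We use the notation of \cite{K} and \cite{FS}. Thus $H_p^n$ is the Bessel potential space and $\HH_p^n(t)$ is the space of predictable processes in $L_p(\Omega\times[0,t];H_p^n)$. The space $\ch_p^n(t)$ consists of the $v\in\HH_p^n(t)$ with $dv=\mathsf f\,ds+\mathsf g^kdW^k$, where $\mathsf f\in\HH_p^{n-2}(t)$, $\mathsf g\in\HH_p^{n-1}(t,l_2)$ and $v(0)\in L_p(\Omega,\cf_0;H_p^{n-2/p})$. The $W^k$ are independent Brownian motions.

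Let $a$ be predictable, uniformly elliptic and bounded in $C^{1,1}$, and let $n\in\{0,1\}$. By \cite[Theorem 5.1]{K}, for data $\mathsf f,\mathsf g,v(0)$ in the above spaces, the equation $dv=(a^{ij}v_{x^ix^j}+\mathsf f)ds+\mathsf g^kdW^k$ has a unique solution in $\ch_p^n(t)$. If $v(0)=0$, then for $t\le T$,
\begin{equation}\label{kry}
\|v\|_{\HH_p^n(t)}\le C\|v\|_{\ch_p^n(t)}\le C\big(\|\mathsf f\|_{\HH_p^{n-2}(t)}+\|\mathsf g\|_{\HH_p^{n-1}(t,l_2)}\big).
\end{equation}
The embeddings of \cite[Section 7]{K}, in the form stated in \cite[Section 2]{CH}, give
\begin{equation}\label{emb}
\|v\|_{\HH_p^0(t)}^p\le C\int_0^t\|v\|_{\ch_p^1(s)}^p\,ds .
\end{equation}

\begin{theorem}\label{endpoint}
Assume (D), and let $p\ge2$. Suppose that (H1) holds with $C^{1,1}$ and $C^{0,1}$ in place of $\cc^\alpha$ and $\cc^{\alpha-1}$. Let $f,h$ be predictable and $K$-Lipschitz in $u$, with $f(0)\in\HH_p^{-2}(T)$ and $h(0)\in\HH_p^0(T)$. Let $u_0\in L_p(\Omega,\cf_0;H_p^{-2/p})$. Then (\ref{eq}) has a unique solution in $\ch_p^0(T)$.
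\end{theorem}

\begin{proof}
As in \cite[Section 3]{FS}, we write $wF(dt,x)=\mathsf g^k[w]\,dW^k$, with $\mathsf g[w]$ linear in $w$. For a Schwartz function $\psi$, Parseval's identity gives $|\psi*\mathsf g[w](x)|_{l_2}=\|\psi(x-\cdot)w\|_\ch$. The argument of \cite[Lemma 3]{FS} then yields
\[
\|\psi*\mathsf g[w]\|_{L_p(l_2)}\le\big\||\psi|\big\|_\ch\|w\|_{L_p}.
\]
Combine this with Lemma \ref{pos} and the embedding $B^{-1}_{p,2}\subset H_p^{-1}$, which holds for $p\ge2$. We get
\[
\|S_r\mathsf g[w]\|_{L_p(l_2)}\le C_r\|w\|_{L_p},\qquad
\|(I-S_r)\mathsf g[w]\|_{H_p^{-1}(l_2)}\le C\Big(\sum_{j\ge r}\sigma_j^2\Big)^{1/2}\|w\|_{L_p}.
\]
Since $b$ is bounded and Lipschitz, we also have $\|b^iw_{x^i}\|_{H_p^{-1}}\le C\|w\|_{L_p}$.

For $u\in\HH_p^0(T)$, let $\ct u\in\ch_p^0(T)$ solve the linear equation with initial value $u_0$ and free terms $\mathsf f=b^iu_{x^i}+f(u)$, $\mathsf g=\mathsf g[h(u)]$. Take $u,u'\in\HH_p^0(T)$ and put $\Lambda(t)=\|u-u'\|^p_{\HH_p^0(t)}$. Split $\ct u-\ct u'$ into two parts. To the part driven by $(I-S_r)\mathsf g[h(u)-h(u')]$ we apply (\ref{kry}) with $n=0$. To the rest we apply (\ref{emb}), and then (\ref{kry}) with $n=1$. The result is
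\[
\|\ct u-\ct u'\|_{\HH_p^0(t)}^p\le C\Big(\sum_{j\ge r}\sigma_j^2\Big)^{p/2}\Lambda(t)+C_r\int_0^t\Lambda(s)\,ds .
\]
By (D), the coefficient of $\Lambda(t)$ is at most $\frac14$ for large $r$. For $\lambda=4C_r$, the map $\ct$ is then a contraction for the equivalent norm $\sup_{t\le T}e^{-\lambda t/p}\|\cdot\|_{\HH_p^0(t)}$. Its fixed point is the unique solution.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AGV} A. Agresti, F. Germ, M. Veraar, An optimal local theory for reaction-diffusion equations driven by non-trace-class noise, arXiv:2606.07417.
\bibitem{ALN} E. Al\`os, J. A. Le\'on, D. Nualart, Stochastic heat equation with random coefficients, Probab. Theory Related Fields 115 (1999).
\bibitem{BCD} H. Bahouri, J.-Y. Chemin, R. Danchin, Fourier Analysis and Nonlinear Partial Differential Equations, Springer, 2011.
\bibitem{BG} D. L. Burkholder, R. F. Gundy, Extrapolation and interpolation of quasi-linear operators on martingales, Acta Math. 124 (1970).
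\bibitem{CK} E. Carlen, P. Kr\'ee, $L^p$ estimates on iterated stochastic integrals, Ann. Probab. 19 (1991).
\bibitem{CHKK} L. Chen, J. Huang, D. Khoshnevisan, K. Kim, Dense blowup for parabolic SPDEs, arXiv:1702.08374.
\bibitem{CH} J.-H. Choi, B.-S. Han, A regularity theory for stochastic partial differential equations with a super-linear diffusion coefficient and a spatially homogeneous colored noise, Stochastic Process. Appl. 135 (2021); arXiv:2001.10687.
\bibitem{CHP} J.-H. Choi, B.-S. Han, D. Park, Sobolev regularity theory for stochastic reaction-diffusion-advection equations with spatially homogeneous colored noises and infinitesimal generators of subordinate Brownian motions, arXiv:2405.11969.
\bibitem{CS} N. Clozeau, H. Singh, Renormalisation of singular SPDEs with correlated coefficients, arXiv:2507.23737.
\bibitem{D} R. C. Dalang, Extending the martingale measure stochastic integral with applications to spatially homogeneous s.p.d.e.'s, Electron. J. Probab. 4 (1999).
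\bibitem{DS} R. C. Dalang, M. Sanz-Sol\'e, Sample path properties of parabolic SPDEs with non constant coefficients, arXiv:2410.23995.
\bibitem{DL} K. Du, J. Liu, On the Cauchy problem for stochastic parabolic equations in H\"older spaces, Trans. Amer. Math. Soc. 371 (2019), 2643--2664.
\bibitem{Fe} X. Fernique, R\'egularit\'e des trajectoires des fonctions al\'eatoires gaussiennes, Lecture Notes in Math. 480, Springer, 1975.
\bibitem{FS} M. Ferrante, M. Sanz-Sol\'e, SPDEs with coloured noise: Analytic and stochastic approaches, ESAIM Probab. Stat. 10 (2006); arXiv:math/0408140.
\bibitem{G} M. Gerencs\'er, Nondivergence form quasilinear heat equations driven by space-time white noise, arXiv:1902.07635.
\bibitem{KS} D. Khoshnevisan, M. Sanz-Sol\'e, Optimal regularity of SPDEs with additive noise, arXiv:2208.01728.
\bibitem{K} N. V. Krylov, An analytic approach to SPDEs, in: Stochastic Partial Differential Equations: Six Perspectives, Math. Surveys Monogr. 64, AMS, 1999, 185--242.
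\bibitem{LT} M. Ledoux, M. Talagrand, Probability in Banach Spaces, Springer, 1991.
\bibitem{M} R. Mikulevicius, On the Cauchy problem for parabolic SPDEs in H\"older classes, Ann. Probab. 28 (2000), 74--103.
\bibitem{PV} M. Pronk, M. Veraar, Forward integration, convergence and nonadapted pointwise multipliers, arXiv:1310.6961.
\bibitem{SS} M. Sanz-Sol\'e, M. Sarr\`a, H\"older continuity for the stochastic heat equation with spatially correlated noise, in: Seminar on Stochastic Analysis, Random Fields and Applications III, Birkh\"auser, 2002.
\bibitem{W} J. B. Walsh, An introduction to stochastic partial differential equations, Lecture Notes in Math. 1180, Springer, 1986.
\end{thebibliography}

\end{document}
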